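\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\Gamma}
\newcommand{\U}{\mathrm U}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[On the second cohomology of K\"ahler groups: an elementary proof]
{On the second cohomology of K\"ahler groups:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

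\begin{abstract}
Klingler, Koziarz and Maubon proved that the fundamental group of a compact
K\"ahler manifold has non-zero second Betti number when the manifold carries an
irreducible complex variation of Hodge structure with an intermediate Hodge
bundle of rank one. We give a short proof which uses neither the geometry of
flag domains nor factorization through a Riemann surface. Its key step is to
compute one intersection number in two ways. We also replace the $h$-principle,
in their theorem on superhorizontal $2$-spheres, by one explicit sphere.
\end{abstract}

\maketitle

\section{Introduction}

This note is about K\"ahler groups, that is, fundamental groups of compact
connected K\"ahler manifolds. In degree two, the expected restriction on their
cohomology is the following (see \cite{Ko}).

\begin{conj}[Carlson--Toledo]
Every infinite K\"ahler group has a subgroup $\G$ of finite index with
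$H^2(\G,\R)\neq0$.
\end{conj}

Reznikov \cite{Re} proved this for groups without Kazhdan's property $(T)$. It
is also known for groups with a non-rigid irreducible linear representation
(see \cite[Section~3]{KKM}, or \cite{Da} for another argument). A rigid
reductive representation, on the other hand, is the monodromy of a complex
variation of Hodge structure, or $\C$-VHS, by Simpson's theorem \cite{Sim}. The
main result of Klingler, Koziarz and Maubon concerns this case. The notation is
recalled in Section~\ref{vhs}.

\begin{theo}[{\cite[Theorem~1.5]{KKM}}]\label{main}
Let $M$ be a compact connected K\"ahler manifold with fundamental group $\G$,
and let $\rho:\G\to\GL(n,\C)$ be irreducible, reductive, rigid and unbounded.
Let $E=\bigoplus_{a=0}^kE^a$ be the $\C$-VHS with monodromy $\rho$. If
$\rk E^i=1$ for some $0<i<k$, then $H^2(\G,\R)\neq0$.
\end{theo}

We shall derive it from the more general form indicated in
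\cite[Remark~1.6]{KKM}, which needs no assumption on the monodromy.

\begin{theo}\label{general}
Let $E$ be a $\C$-VHS on a compact connected K\"ahler manifold $M$ with
fundamental group $\G$. Suppose that, for some $j$, the maximal rank of
$\theta_j:T_M\to\Hom(E^j,E^{j+1})$ is $1$. Then $c_1(E^0\oplus\dots\oplus E^j)$
is a non-zero element of the subspace $H^2(\G,\R)$ of $H^2(M,\R)$.
\end{theo}

The difficulty is to show that this class vanishes on $2$-spheres. In
\cite[Section~4.5]{KKM} the universal cover $X$ of $M$ is mapped to a flag
domain with non-compact isotropy, whose curvature is taken from \cite{FHW}. A
theorem of Kaup on non-proper holomorphic maps then factors this map through a
Riemann surface, which is shown to be aspherical. The same argument is invoked
in the later preprint \cite{Kl}, and we know of no other proof.

We do not construct the Riemann surface, or any other quotient of $X$. If
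$g:X\to\PP^m$ has rank one, the equation $g(x)=g(y)$ defines a divisor in
$X\times X$, up to components of higher codimension. For a sphere $\sigma$ in
$X$, the intersection number of this divisor with $\{x\}\times\sigma$ does not
depend on $x$. Comparing two choices of $x$ shows that either $g\circ\sigma$
has degree zero or it covers all of $g(X)$ (Proposition~\ref{degree}). The
maximum principle excludes the second possibility. The only curvature
computation required is the Levi form of the logarithm of a Hermitian form.
Apart from Hopf's description of $H^2(\G,\R)$, the proof uses only first facts
about analytic sets, transversality and plurisubharmonic functions.

The second theorem of \cite{KKM} explains why the hypothesis on the ranks is
needed for this approach. It is proved there with Gromov's $h$-principle. In
Section~\ref{spheres}, which is independent of the proof of
Theorem~\ref{main}, we obtain it by rotating a polygonal path.

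\begin{theo}[{\cite[Theorem~1.7]{KKM}}]\label{horiz}
Let $D$ be the $\mathrm{PU}(p,q)$ period domain with Hodge numbers
$r_0,\dots,r_k\geq1$. If $r_i\geq2$ for all $0<i<k$, then $\pi_2(D)$ is
generated by smooth superhorizontal $2$-spheres.
\end{theo}

\medskip
\noindent\emph{Attributions.}
We keep from \cite{KKM} the use of Hopf's theorem, the choice of the cohomology
class, the plurisubharmonic function obtained by comparing two metrics, and the
reduction of Theorem~\ref{horiz} to signature $(2,2)$. The rank estimate of
Section~\ref{proofmain} is also there, and that kind of observation is credited
there to Siu and to Carlson and Toledo. Lemma~\ref{curv} is a case of
Griffiths's curvature formula \cite{Gri}, and exterior powers are used in this
context in \cite{Kl}. The relation $g(x)=g(y)$ is the starting point of the
classical theory of analytic decompositions \cite{St}. Rotating a curve in the
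zero set of a moment map is a familiar source of Lagrangian and Legendrian
surfaces (see for instance \cite{Jo}). What we contribute is the proof of
Proposition~\ref{degree} and the sphere of Proposition~\ref{model}.

\section{Which classes come from the fundamental group?}

\subsection{In terms of spheres}\label{hopf}
For a connected manifold $M$ with fundamental group $\G$, Hopf's theorem
\cite{Ho} asserts the exactness of
$$\pi_2(M)\longrightarrow H_2(M,\Z)\longrightarrow H_2(\G,\Z)\longrightarrow0.$$
Hence $H^2(\G,\R)$ is the subspace of $H^2(M,\R)$ formed by the classes which
vanish on all smooth maps $S^2\to M$. Such maps lift to the universal cover, so
the vanishing can be tested there.

\subsection{In terms of maps to projective space}
The degree of a map $S^2\to\PP^m$ is the degree of the pull-back of
$\mathcal O(1)$. The following statement is the heart of the proof.

\begin{prop}\label{degree}
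Let $X$ be a connected complex manifold and $g:X\to\PP^m$ a non-constant
holomorphic map whose differential has rank at most $1$ everywhere. Let
$\sigma:S^2\to X$ be smooth. If $g(\sigma(S^2))\neq g(X)$, then $g\circ\sigma$
has degree zero.
\end{prop}

\begin{proof}
Consider the proper analytic subset
$$R=\{(x,y)\in X\times X\ :\ g(x)=g(y)\},$$
and let $Z$ be the reduced divisor formed by its irreducible components of
codimension one. The intersection number of $Z$ with the sphere
$\sigma_x:t\mapsto(x,\sigma(t))$ is the degree of $\sigma_x^*\mathcal O(Z)$. It
does not depend on $x$, because $X$ is connected. If
$g(x)\notin g(\sigma(S^2))$, then $\sigma_x$ misses $Z$. Therefore
\begin{equation}\label{zero}
Z\cdot\sigma_x=0\qquad\text{for every }x\in X.
\end{equation}

By Sard's theorem there is a hyperplane $H$ transverse to $g\circ\sigma$. The
set $T=(g\circ\sigma)^{-1}(H)$ is finite, and
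$\deg(g\circ\sigma)=\sum_{t\in T}\varepsilon(t)$, where $\varepsilon(t)=\pm1$
is the sign of the intersection at $t$. For $t\in T$, transversality forces $g$
to have rank $1$ at $\sigma(t)$, hence constant rank $1$ nearby. So $g$ maps a
neighborhood of $\sigma(t)$ submersively onto a smooth curve transverse to $H$.
Let $C_t$ be the germ of this curve at $g(\sigma(t))$.

Fix $s\in T$, put $p=g(\sigma(s))$, and let $\ell$ be a local equation of $H$
at $p$. The sphere $\sigma_{\sigma(s)}$ meets $R$ only for those $t\in T$ with
$g(\sigma(t))=p$. Near the corresponding point $(\sigma(s),\sigma(t))$ there
are two cases.
\begin{itemize}
\item If $C_t\neq C_s$, these two germs meet only at $p$. Locally
$R=g^{-1}(p)\times g^{-1}(p)$, which has codimension two, so the point is not
on $Z$.
\item If $C_t=C_s$, then $\ell$ is a coordinate on this germ. Locally $R=Z$ is
the smooth hypersurface with reduced equation $\ell(g(y))-\ell(g(x))=0$. This
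equation restricts to $\ell\circ g\circ\sigma$ on the sphere, so the
intersection is transverse, with sign $\varepsilon(t)$.
\end{itemize}
Thus \eqref{zero}, for $x=\sigma(s)$, reads
$$\sum_{t\in T,\ C_t=C_s}\varepsilon(t)=0.$$
Summing over the distinct germs $C_s$ gives $\deg(g\circ\sigma)=0$.
\end{proof}

\section{Variations of Hodge structure and the conjecture}

\subsection{Complex variations of Hodge structure}\label{vhs}
We use the conventions of \cite{KKM}.

\begin{defi}
A $\C$-VHS on a connected complex manifold $M$ consists of a smooth vector
bundle $E=\bigoplus_{a=0}^kE^a$ with $E^0,E^k\neq0$, a flat connection $\nabla$
and a parallel Hermitian form $h$, subject to two conditions. The $E^a$ are
mutually orthogonal, with $(-1)^ah$ positive definite on $E^a$. For every
vector $\xi$ of type $(1,0)$, $\nabla_\xi$ takes sections of $E^a$ into
$E^a\oplus E^{a+1}$, and $\nabla_{\bar\xi}$ takes them into
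$E^{a-1}\oplus E^a$.
\end{defi}

Write $\theta_a(\xi):E^a\to E^{a+1}$ for the component of $\nabla_\xi$ which
raises the index. The component of $\nabla^2=0$ which raises it by two is
\begin{equation}\label{commute}
\theta_a(\xi)\,\theta_{a-1}(\eta)=\theta_a(\eta)\,\theta_{a-1}(\xi).
\end{equation}

On the universal cover $X$ of $M$, the triple $(E,\nabla,h)$ becomes a constant
Hermitian space $(V,h)$ with the trivial connection. By the definition,
$F^j=E^0\oplus\dots\oplus E^j$ is a holomorphic subbundle, and the differential
of the holomorphic map $x\mapsto F^j_x$ to the Grassmannian is $\theta_j$,
extended by zero on $F^{j-1}$. Put $r=\rk F^j$ and compose with the Pl\"ucker
embedding. We obtain a holomorphic map
$$g_j:X\longrightarrow\PP(\Lambda^rV),\qquad g_j^*\mathcal O(-1)=\det F^j,$$
whose differential has the same kernel as $\theta_j$. In particular, either
$\theta_j\neq0$ on a dense open set, or $F^j$ is a constant subspace of $V$,
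invariant under the monodromy.

\subsection{The determinant of the Hodge filtration}
We still write $h$ for the form induced on $\Lambda^rV$, and we fix any
Hermitian norm $\|\cdot\|$ on this space. Let $s$ be a local holomorphic frame
of $\det F^j$. Since $h$ is non-degenerate on $F^j$, we have $h(s,s)\neq0$, and
we can set
$$\omega=-\frac{\ii}{2\pi}\,\partial\bar\partial\log|h(s,s)|,\qquad
\varphi=\log\frac{\|s\|^2}{|h(s,s)|}.$$
The form $\omega$ is the Chern form of $(\det F^j,|h|)$. It descends to $M$,
where it represents $c_1(F^j)$. The function $\varphi$ is smooth on $X$, and
$\varphi(x)$ depends only on $g_j(x)$.

\begin{lemma}\label{curv}
We have $\frac{\ii}{2\pi}\partial\bar\partial\varphi\geq\omega\geq0$, and
$\omega$ is non-zero wherever $\theta_j$ is.
\end{lemma}

\begin{proof}
Let $b$ be any Hermitian form on $\Lambda^rV$ with $b(s,s)\neq0$, and let
$\tau$ be the component of $\partial_\xi s$ which is $b$-orthogonal to $s$.
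Differentiating twice gives
$$\partial\bar\partial\log|b(s,s)|\,(\xi,\bar\xi)
=\frac{b(s,s)\,b(\partial_\xi s,\partial_\xi s)-|b(\partial_\xi s,s)|^2}{b(s,s)^2}
=\frac{b(\tau,\tau)}{b(s,s)}.$$
For $b=\|\cdot\|^2$ this is non-negative, which proves the first inequality.

Now take $b=h$. At a given point, $s$ is the exterior product of bases of
$E^0,\dots,E^j$. So $\tau$ is a sum of terms in each of which one basis vector
$e$ of $E^j$ has been replaced by $\theta_j(\xi)e\in E^{j+1}$. As $h$ has
opposite signs on $E^j$ and $E^{j+1}$, it is definite on the span of such
products, with the sign opposite to that of $h(s,s)$. Hence
$h(\tau,\tau)/h(s,s)\leq0$, with equality only if $\tau=0$, that is, only if
$\theta_j(\xi)=0$.
\end{proof}

\subsection{Higgs fields with a rank one component: proof of
Theorem~\ref{general}}
By Lemma~\ref{curv}, $\omega$ is semi-positive and not identically zero. If
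$\kappa$ is a K\"ahler form on $M$, then
$\int_M\omega\wedge\kappa^{\dim M-1}>0$. So $c_1(F^j)\neq0$ in $H^2(M,\R)$.

Let $\sigma:S^2\to X$ be smooth. If $g_j(\sigma(S^2))=g_j(X)$, then the
plurisubharmonic function $\varphi$ attains its maximum over $X$ at a point of
$\sigma(S^2)$. It is then constant, and Lemma~\ref{curv} gives $\omega=0$, a
contradiction. So Proposition~\ref{degree} applies to $g_j$, and
$$\int_{S^2}\sigma^*\omega=-\deg(g_j\circ\sigma)=0.$$
By Section~\ref{hopf}, $c_1(F^j)$ belongs to $H^2(\G,\R)$. \qed

\subsection{Variations with a Hodge line bundle: proof of
Theorem~\ref{main}}\label{proofmain}
The subbundles $F^{i-1}$ and $F^i$ are non-zero and proper. Since $\rho$ is
irreducible, neither is constant on $X$. So $\theta_{i-1}$ and $\theta_i$ are
non-zero on a dense open set.

At a point of this set, choose $\xi$ with $\theta_i(\xi)\neq0$. As $E^i$ is a
line, there is a linear map $\lambda:E^{i+1}\to E^i$ with
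$\lambda\theta_i(\xi)=\mathrm{id}$. Applying $\lambda$ to \eqref{commute}, we
get for every $\eta$
$$\theta_{i-1}(\eta)=\bigl(\lambda\theta_i(\eta)\bigr)\,\theta_{i-1}(\xi),
\qquad\text{where }\lambda\theta_i(\eta)\in\End(E^i)=\C.$$
Hence $\theta_{i-1}$ has rank $1$ on a dense set, and rank at most $1$
everywhere. Theorem~\ref{general} with $j=i-1$ gives $H^2(\G,\R)\neq0$. \qed

\section{Explicit superhorizontal 2-spheres}\label{spheres}

Let $(V,h)$ have signature $(p,q)$, where $p=\sum r_{2a}$ and
$q=\sum r_{2a+1}$. The period domain $D=\U(p,q)/\prod_a\U(r_a)$ is the space of
orthogonal decompositions $V=\bigoplus_{a=0}^kE^a$ with $\dim E^a=r_a$ and
$(-1)^ah>0$ on $E^a$. A smooth map to $D$ is \emph{superhorizontal} if, for
every $a$, the derivatives of local sections of $F^a=E^0\oplus\dots\oplus E^a$
lie in $F^{a+1}$.

\subsection{The model in signature $(2,2)$}
Take $V=\C^4$ with its standard basis $e_1,\dots,e_4$, the form
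$h=|z_1|^2+|z_2|^2-|z_3|^2-|z_4|^2$, and Hodge numbers $(1,2,1)$. A point of
the period domain $D_0$ is a pair of orthogonal positive lines $E^0=\C v$ and
$E^2=\C w$. Since $F^1=w^\perp$, superhorizontality is the equation
$h(dv,w)=0$.

\begin{prop}\label{model}
There is a smooth superhorizontal map $S^2\to D_0$ on which $E^0,E^1,E^2$ have
degrees $1,0,-1$.
\end{prop}

\begin{proof}
Put $A=\mathrm{diag}(0,1,-1,2)$ and
$$u_1=(5,0,4,2),\qquad u_2=(6,6,5,5),\qquad u_3=(0,-5,-2,-4).$$
These vectors are positive, with $h$-squares $5$, $22$ and $5$. Let $(v,w)$
follow the polygonal path
$$(e_1,e_2)\to(u_1,e_2)\to(u_1,u_2)\to(u_3,u_2)\to(u_3,e_1)\to(-e_2,e_1).$$
At each of the six vertices one checks that
\begin{equation}\label{orth}
h(v,w)=0,\qquad h(Av,w)=0.
\end{equation}
Only one of $v,w$ moves along each edge, so \eqref{orth} holds along the whole
path. The moving vector stays positive, because the $h$-product of its two end
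values is positive: on the five edges it equals $5,6,16,6,5$. Parametrize the
path smoothly by $s\in[0,1]$, so that it is stationary near each vertex. On
each edge $v'=0$ or $w'=0$, so $h(v,w)=0$ implies $h(v',w)=0$.

The matrices $R_t=\exp(\ii\,tA)$, $t\in\R/2\pi\Z$, preserve $h$. Consider the
map
$$(s,t)\longmapsto\bigl(\C\,R_tv(s),\ \C\,R_tw(s)\bigr)\in D_0.$$
It is superhorizontal, since $h(v',w)=0$ and $h(Av,w)=0$. It is constant near
$s=0$ and near $s=1$, so it defines a smooth map on $S^2$.

Away from the poles, $R_tv(s)$ is a frame of $E^0$. It equals $e_1$ near $s=0$
and $-e^{\ii\,t}e_2$ near $s=1$. Likewise the frame $R_tw(s)$ of $E^2$ equals
$e^{\ii\,t}e_2$ near $s=0$ and $e_1$ near $s=1$. So, for one of the two
orientations of $S^2$, we have $\deg E^0=1$ and $\deg E^2=-1$. Finally
$\deg E^1=0$, because $E^0\oplus E^1\oplus E^2$ is trivial.
\end{proof}

\subsection{The second homotopy group of $D$}
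We may assume $k\geq1$. The homotopy sequence of $\U(p,q)\to D$ shows that $D$
is simply connected and gives an exact sequence
$$0\longrightarrow\pi_2(D)\longrightarrow
\pi_1\Bigl(\prod_a\U(r_a)\Bigr)=\Z^{k+1}\longrightarrow\pi_1(\U(p,q))=\Z^2.$$
Up to sign, the first map takes a sphere to the degrees $(d_0,\dots,d_k)$ of
the bundles $E^a$ on it. The second takes $(d_a)$ to
$(\sum d_{2a},\sum d_{2a+1})$. So $\pi_2(D)$ has a basis $\gamma_i$, $0<i<k$,
where $\gamma_i$ has $d_{i-1}=1$, $d_{i+1}=-1$ and all other degrees zero.

\subsection{Proof of Theorem~\ref{horiz}}
We show that $\gamma_i$ has a superhorizontal representative whenever
$r_i\geq2$. Fix a point $V=\bigoplus V^a$ of $D$. Let $W$ be the sum of a line
in $V^{i-1}$, a plane in $V^i$ and a line in $V^{i+1}$. Then $(W,(-1)^{i-1}h)$
is isometric to the model space $\C^4$. Keep every $V^a\cap W^\perp$ fixed, and
let the three non-zero summands $V^a\cap W$ move as $E^0,E^1,E^2$ do in
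Proposition~\ref{model}. This defines a smooth sphere in $D$, of class
$\gamma_i$. Only $F^{i-1}$ and $F^i$ vary on it, and they are the sums of
constant subspaces with the bundles $F^0$ and $F^1$ of the model. As
$F^{i+1}\supset W$, the sphere is superhorizontal. \qed

\begin{rema}
These spheres are not immersed, and Theorem~\ref{horiz} does not ask them to
be. For Hodge numbers $(1,n,1)$ with $n\geq3$, the $h$-principle of \cite{KKM}
also provides immersed representatives, which we do not recover.
\end{rema}

\begin{thebibliography}{KKM}

\bibitem[Da]{Da} J.~Daniel, \emph{Loop Hodge structure and harmonic bundles},
arXiv:1511.06258.

\bibitem[FHW]{FHW} G.~Fels, A.~Huckleberry and J.~A.~Wolf, \emph{Cycle spaces
of flag domains}, Progr. Math. 245, Birkh\"auser, 2006.

\bibitem[Gr]{Gri} P.~Griffiths, \emph{Periods of integrals on algebraic
manifolds, III}, Publ. Math. IH\'ES 38 (1970), 125--180.

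\bibitem[Ho]{Ho} H.~Hopf, \emph{Fundamentalgruppe und zweite Bettische Gruppe},
Comment. Math. Helv. 14 (1942), 257--309.

\bibitem[Jo]{Jo} D.~Joyce, \emph{Special Lagrangian $m$-folds in $\C^m$ with
symmetries}, Duke Math. J. 115 (2002), 1--51.

\bibitem[Kl]{Kl} B.~Klingler, \emph{On the cohomology of K\"ahler groups},
arXiv:1005.2835.

\bibitem[KKM]{KKM} B.~Klingler, V.~Koziarz and J.~Maubon, \emph{On the second
cohomology of K\"ahler groups}, Geom. Funct. Anal. 21 (2011), 419--442.
Numbering refers to arXiv:1004.3130.

\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Shafarevich maps and automorphic forms},
Princeton University Press, 1995.

\bibitem[Re]{Re} A.~Reznikov, \emph{Structure of K\"ahler groups, I: second
cohomology}, arXiv:math/9903023.

\bibitem[Si]{Sim} C.~Simpson, \emph{Higgs bundles and local systems}, Publ.
Math. IH\'ES 75 (1992), 5--95.

\bibitem[St]{St} K.~Stein, \emph{Analytische Zerlegungen komplexer R\"aume},
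Math. Ann. 132 (1956), 63--93.

\end{thebibliography}

\end{document}
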